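\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newcommand*{\wh}{\widehat}
\newcommand*{\wt}{\widetilde}
\newcommand*{\ol}{\overline}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\poly}{\operatorname{poly}}
\newcommand*{\tr}{\operatorname{tr}}
\renewcommand*{\Re}{\operatorname{Re}}
\renewcommand*{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\title{Exact simulation of one-dimensional diffusions with arbitrary speed measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

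\begin{abstract}
We prove that every one-dimensional regular continuous strong Markov process in natural scale can be simulated exactly. A single algorithm, which consults the speed measure finitely many times, returns the position at a fixed time and the exit time from an interval with precisely the right distribution. No regularity of the speed measure is required. The cost can be made to have a finite moment of any prescribed order on bounded intervals of finite speed measure and, under a growth condition, on the real line. This covers diffusions with sticky points and Brownian motion slowed down on the Cantor set. For uniformly elliptic stochastic differential equations with bounded Borel coefficients the algorithm needs only finitely many point evaluations of the coefficients, and it encloses the whole path in a tube of radius $\eps$ at a cost of order $\eps^{-2}$.
\end{abstract}

\section*{Introduction}

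Let $Y$ be a \emph{general diffusion}, that is, a regular continuous strong Markov process on an interval. Suppose that $Y$ is in natural scale and denote its speed measure by $m$. Given independent fair signs $(\xi_k)_{k\in\N}$ and a time step $h>0$, consider the Markov chain
\begin{equation}\label{eq:chain}
X^h_{(k+1)h}=X^h_{kh}+a_h(X^h_{kh})\,\xi_{k+1},\qquad k\in\N_0,
\end{equation}
where $a_h(y)$ is chosen so that $Y$ needs on average the time $h$ to move from $y$ to $y\pm a_h(y)$. Ankirchner, Kruse and Urusov \cite{AKU} showed that these chains converge in law to $Y$ as $h\to0$, however irregular $m$ is. The chain \eqref{eq:chain} can be realized by observing $Y$ at successive exit times. Its positions therefore carry no error. All the error comes from replacing the exit times by their means.

This raises the question whether the error can be removed. Is there an algorithm that stops after finitely many operations and produces the exit times of $Y$, and the value $Y_T$, with exactly the right law? At first sight there is little hope. An exit time is the integral of a local time against $m$, and finitely many queries do not determine this integral. For the equation $dY_t=\eta(Y_t)\,dW_t$ with a Borel function $\eta$, finitely many values of $\eta$ do not even determine it approximately.

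Our main result, Theorem~\ref{th:main}, answers the question affirmatively for every general diffusion. The algorithm may ask for the mass of an interval and for a random point drawn from $m$ on an interval. It always terminates. If $Y$ is stopped on leaving a compact subinterval of the interior of the state space, then its cost has a finite moment of any prescribed order, with no assumption on $m$. The same is true on the whole line under a growth condition. Theorem~\ref{th:sde} treats stochastic differential equations (SDEs) and operators in divergence form whose coefficients are merely Borel, bounded and uniformly elliptic. Here point evaluations of the coefficients suffice, and the cost is bounded uniformly over the class.

The main idea is to work with the L\'evy measure of an exit time rather than with its density. The density can be extremely small at small times, at a rate that depends on the fine structure of $m$, and this makes direct rejection sampling too expensive. Given the exit point, however, the exit time is infinitely divisible. Its L\'evy density is a combination of heat traces and is \emph{large} at small times. We construct a bounded unbiased estimator of the heat trace at time $t$ whose cost is polynomial in $1/t$. A Bernoulli factory turns the estimator into a coin, and with this coin we draw all jumps above any given level. It remains to deal with the infinitely many small jumps. For this we observe that the exit time contains an independent gamma distributed summand whose shape parameter can be taken as large as we like. This summand smooths out the small jumps, and it makes the situations in which we have to look at finer scales so rare that they do not spoil the moments of the cost.

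\smallskip
The schemes in the literature that apply to all general diffusions are approximate. Wasserstein rates for \eqref{eq:chain} are proved in \cite{AKU2}, namely $1/4$ at fixed times and any smaller rate for paths. Rates for space-time Markov chains on a grid are obtained in \cite{ALV}. Approximations of diffusions with discontinuous or measurable coefficients are studied in \cite{EL} and \cite{LM}.

Exact simulation of SDEs goes back to Beskos and Roberts \cite{BR}. Their method has been extended by localization \cite{CH}, to exit times \cite{HZ}, to almost sure enclosures of the path \cite{PJR}, to a skew point \cite{EM}, and to drifts with finitely many jumps \cite{DMR,EM2,PRT}. These algorithms rest on the Lamperti transformation and Girsanov's theorem. They need a diffusion coefficient that is at least piecewise smooth and a reference process with known law. Blanchet and Zhang \cite{BZ} simulate multivariate SDEs with smooth coefficients exactly, at infinite expected cost, and finite expected cost has recently been achieved by Blanchet, Jin and Liu \cite{BJL}. Both papers concern It\^o equations under regularity assumptions. As far as we know, no exact method has been available for a general speed measure, or even for $dY_t=\eta(Y_t)\,dW_t$ with a Borel function $1\le\eta\le2$.

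Several of our tools are known. Bernoulli factories were developed in \cite{KO} and \cite{NP}, and we use a variant of Huber's construction \cite{Hu}. The passage from unbiased estimators to coins is discussed in \cite{LKPR} and is applied to transition densities in \cite{BZ}. The spectral form of the L\'evy measure of a hitting time is classical, see Kent \cite{Ke}. Exact sampling of infinitely divisible laws with an explicitly given L\'evy density is studied by Chi \cite{Chi}. In our situation the L\'evy density cannot be evaluated.

We stress that our results concern what is possible. The constants in the cost bounds are large, and we do not claim that the algorithm in its present form competes with \eqref{eq:chain} at moderate accuracy.

\bigskip
Here is the plan of the article. Section~\ref{sec:main} describes the model of computation and states the main theorem. Section~\ref{sec:sde} contains the version for SDEs. In Section~\ref{sec:coins} we collect rules for computing with unbiased estimators, and in Section~\ref{sec:res} we apply them to the resolvent of $Y$. Section~\ref{sec:exit} shows how to draw exit times. The two theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:refl} deals with reflecting boundaries and with examples.

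\section{Exact simulation of general diffusions}\label{sec:main}

Let $(Y,(P_y)_{y\in I})$ be a general diffusion in the sense of \cite[Section~VII.3]{RY} on an interval $I$ with interior $I^\circ=(l,r)$. In this section $Y$ is in natural scale, which can always be arranged by applying the scale function. The speed measure $m$ is normalized so that Brownian motion has $m(dx)=2\,dx$. It is finite on compact subsets of $I^\circ$ and positive on nonempty open subsets of $I^\circ$, and it is otherwise arbitrary. Accessible boundary points are taken to be absorbing until Section~\ref{sec:refl}. For an open interval $J\subseteq I^\circ$ we write $|J|$ for its length and $H_J=\inf\{t\ge0:Y_t\notin J\}\in[0,\infty]$.

As is customary in exact simulation, algorithms operate on real numbers. An arithmetic operation, a comparison, an evaluation of $\lfloor\cdot\rfloor$, $\exp$, $\log$, $\sin$ or $\cos$, and the generation of an independent uniform random number each cost one unit. An algorithm learns about $m$ only through the following queries, which also cost one unit. In both of them $U\subseteq I^\circ$ is a bounded interval and $w$ is an affine function that is nonnegative on $U$.
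\begin{itemize}
\item[(Q1)] Return $\int_Uw\,dm\in[0,\infty]$.
\item[(Q2)] If this number is positive and finite, return an independent random point with law proportional to $1_U(u)w(u)\,m(du)$.
\end{itemize}

For the cost on the whole line we use the following condition.

\smallskip\noindent
\textbf{Condition~(G)} We have $I=\R$, the function $x\mapsto m((-x,x))$ grows at most polynomially, and for every $\theta>0$
$$
\inf_{x\in\R}\,(1+|x|)\,m\big((x,x+\theta(1+|x|))\big)>0 .
$$

\begin{theo}\label{th:main}
For every $q\in[1,\infty)$ there is an algorithm with the following properties. Let $Y$ be any general diffusion as above, let $J\subseteq I^\circ$ be an open interval, $y\in J$ and $T\in(0,\infty)$. On input $(I,J,y,T)$ the algorithm terminates almost surely, and its output has exactly the law of
$$
\big(H_J\wedge T,\;Y_{H_J\wedge T}\big)\quad\text{under }P_y .
$$
In particular, for $J=I^\circ$ it draws $Y_T$. Its cost has a finite $q$-th moment in each of the following cases:
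\begin{enumerate}[(i)]
\item $J$ is bounded and $m(J)<\infty$;
\item $J=\R$ and Condition~(G) holds.
\end{enumerate}
\end{theo}

\begin{remark}
Only $w=1$ is used, unless an endpoint of $J$ is an accessible boundary point near which $m$ is infinite. For $w=1$ the queries amount to evaluating the distribution function of $m$ and its generalized inverse. Note that the step sizes in \eqref{eq:chain} are themselves computed from integrals of the type (Q1).
\end{remark}

\begin{remark}
Condition~(G) restricts $m$ only at infinity. Its second part holds whenever $m(dx)\ge\mathrm{const}\cdot(1+x^2)^{-1}dx$, which is the assumption under which the rates in \cite{AKU2} are proved. Outside the cases (i) and (ii) we prove almost sure termination only.
\end{remark}

\begin{remark}
In the cases (i) and (ii), stop the algorithm after $n$ operations and return an arbitrary value if it has not finished. By Markov's inequality the error in total variation is $O(n^{-q})$. Thus there are methods of every polynomial order with deterministic cost.
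\end{remark}

The Markov property allows us to apply Theorem~\ref{th:main} repeatedly. This gives exact samples of $(Y_{t_1},\dots,Y_{t_n})$ for fixed times $t_1,\dots,t_n$. It also gives almost sure control of the path.

\begin{corollary}\label{cor:path}
For every general diffusion as above and all $y\in I^\circ$ and $T,\eps>0$ one can draw, at almost surely finite cost, a sequence with the law of $(\tau_j,Y_{\tau_j})_{0\le j\le n}$, where $n$ is random and $0=\tau_0<\dots<\tau_n=T$ are stopping times such that
\begin{equation}\label{eq:tube}
|Y_t-Y_{\tau_j}|\le\eps\quad\text{for all }t\in[\tau_j,\tau_{j+1}],\ 0\le j<n .
\end{equation}
\end{corollary}

\begin{proof}
Suppose that $\tau_j<T$ and $Y_{\tau_j}=x$. If $x\notin I^\circ$, put $\tau_{j+1}=T$. Otherwise apply Theorem~\ref{th:main} with starting point $x$, horizon $T-\tau_j$ and $J=(x-\eps,x+\eps)\cap I^\circ$. Finitely many steps suffice because the paths are uniformly continuous on $[0,T]$.
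\end{proof}

For $I=\R$ this procedure draws the coin tossing chain with step size $\eps$ together with its true embedding times, up to time $T$.

\section{Application to SDEs}\label{sec:sde}

For an SDE one can usually evaluate the coefficients, but not their integrals. In particular, the transformation to natural scale is not available. Our method does not need it. Let $L\ge1$ and let $\eta,\kappa,b\colon\R\to\R$ be Borel functions with
\begin{equation}\label{eq:class}
1/L\le\eta\le L,\qquad1/L\le\kappa\le L,\qquad|b|\le L .
\end{equation}
Let $Y$ be the diffusion on $\R$ with generator $f\mapsto\frac12\eta^2(\kappa f')'+bf'$. This means that its scale function $s$ and its speed measure are given by
\begin{equation}\label{eq:sm}
s'(x)=\frac{e^{-v(x)}}{\kappa(x)},\qquad m(dx)=\frac{2e^{v(x)}}{\eta^2(x)}\,dx,\qquad v(x)=\int_0^x\frac{2b(u)}{\eta^2(u)\kappa(u)}\,du .
\end{equation}
For $\kappa=1$ this is the weak solution of $dY_t=b(Y_t)\,dt+\eta(Y_t)\,dW_t$. For general $\kappa$ we obtain the diffusions in irregular media considered in \cite{EL} and \cite{LM}.

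\begin{theo}\label{th:sde}
For all $L,q\in[1,\infty)$ there are a constant $C(L,q)$ and an algorithm whose only queries are point evaluations of $\eta$, $\kappa$ and $b$, such that the following holds for all coefficients satisfying \eqref{eq:class} and all $y\in\R$, $T>0$ and $\eps\in(0,1]$. The algorithm draws $(\tau_j,Y_{\tau_j})_{0\le j\le n}$ exactly, where $0=\tau_0<\dots<\tau_n=T$ are stopping times satisfying \eqref{eq:tube}, and
$$
\|\mathrm{cost}\|_{L^q}\le C(L,q)\,(1+T\eps^{-2}).
$$
In particular, $Y_T$ can be drawn at a cost of order $1+T$. Moreover, for every bounded open interval $J\ni y$, the pair $(H_J\wedge T,Y_{H_J\wedge T})$ can be drawn from point evaluations at a cost with finite $q$-th moment.
\end{theo}

\begin{remark}
The order $\eps^{-2}$ is the size of the output. A step function within distance $\eps$ of a Brownian path must jump during each of its successive displacements by $3\eps$, and there are about $T/(9\eps^2)$ of these.
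\end{remark}

\begin{remark}
The number of evaluations cannot be bounded by a constant $n$. Take $b=0$, $\kappa=1$, $y=0$, and let $\eta^{-2}$ be equal to $2$ or $1$ on the intervals $[i/j,(i+1)/j)$, $i\in\mathbb Z$, independently with probabilities $\theta$ and $1-\theta$. If an exact algorithm used at most $n$ evaluations, then the average of $E_0[\cos Y_T]$ over $\eta$ would be a polynomial in $\theta$ of degree at most $n$. As $j\to\infty$, the speed measures tend to $2(1+\theta)\,dx$, so these polynomials would converge to $\exp(-T/(2+2\theta))$ for every $\theta\in[0,1]$ (see \cite{St}). This function is not a polynomial.
\end{remark}

\section{Unbiased estimators and coins}\label{sec:coins}

From now on we fix an integer $B\ge2$. At the very end it is chosen large in terms of $q$. The letter $c$ denotes positive absolute constants, and $C$ denotes constants that depend only on $B$. They may change from line to line. All of them can be made explicit and are treated as known. We write $\poly(N)$ for a number of the form $CN^c$. It is essential that the exponent does not depend on $B$.

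Let $N\ge2$ be a known number. A randomized procedure has \emph{cost polynomial in $N$} if it terminates almost surely and the $L^q$-norm of its cost is at most $\poly(N)$ for all $q\in[1,B/c]$, uniformly in all other data. A complex number $x$, which may depend on the diffusion and on parameters, is \emph{$N$-estimable} if such a procedure returns a random variable $\wh x$ with
$$
E[\wh x]=x\quad\text{and}\quad|\wh x|\le\poly(N).
$$
The word estimator always means unbiased estimator, and different calls of a procedure use independent randomness. A \emph{$\theta$-coin} is a procedure that returns heads with probability $\theta$. An estimator of $x$ with values in $[0,D]$ gives an $x/D$-coin by comparison with a uniform random number.

Procedures can be nested. Suppose that $K$ calls are made, that the event $\{K\ge i\}$ is decided before the $i$-th call, and that the cost $c_i$ of this call has conditional $L^{2q}$-norm at most $A$ given the past. By the inequalities of H\"older and Cauchy--Schwarz,
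\begin{equation}\label{eq:nest}
E\Big[\Big(\sum_{i\le K}c_i\Big)^q\Big]\le E\Big[K^{q-\frac12}\Big(\sum_{i\le K}c_i^{2q}\Big)^{\frac12}\Big]\le\big(E[K^{2q-1}]\,E[K]\big)^{\frac12}A^q\le\big(\|K\|_{L^{2q}}A\big)^q .
\end{equation}
Hence polynomial cost is preserved under nesting of bounded depth. The depth of nesting in this article is bounded by an absolute constant, and we use \eqref{eq:nest} mostly without comment.

The first lemma is Huber's linear Bernoulli factory \cite{Hu}. We change its thresholds in order to control all moments.

\begin{lemma}\label{l:factory}
Let $A\ge1$ and $\gamma\in(0,1)$ be known and let $A\theta\le1-\gamma$. From a $\theta$-coin one can make an $A\theta$-coin. For every $q\ge1$, the number of tosses and operations has $L^q$-norm at most $A\gamma^{-2}$ times a constant depending only on $q$.
\end{lemma}

\begin{proof}
Replacing $(A,\theta)$ by $(2A,\theta/2)$, we may assume $A\ge2$. Put $\gamma_j=2^{1-j}\gamma$, $A_1=A$ and $A_{j+1}=(1+\gamma_j/2)A_j$. Then $A_j\theta\le1-\gamma_j$ and $A_j\le eA$.

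Start a counter at $i=1$. In stage $j=1,2,\dots$ repeat the following move as long as $0<i<j/\gamma_j$. Toss the $\theta$-coin. On heads replace $i$ by $i-1$. On tails replace it by $i-1+g$, where $P(g=n)=(A_j-1)A_j^{-n}$, $n\in\N$. If the stage ends with $i=0$, return heads. Otherwise go to stage $j+1$ with probability $(1+\gamma_j/2)^{-i}\le e^{-j/4}$, and return tails with the remaining probability.

We have $\theta+(1-\theta)E[(A_j\theta)^g]=A_j\theta$. Therefore $(A_j\theta)^i$, set to zero when tails is returned, is a bounded martingale along the run. It starts at $A\theta$, which is thus the probability of heads.

In stage $j$ the counter has drift $(1-A_j\theta)/(A_j-1)\ge\gamma_j/(eA)$. If it starts below $j/\gamma_j$, its mean at the end of the stage is at most $j/\gamma_j+2$, since $g$ is memoryless. By Wald's identity the mean length of the stage is at most $cjA\gamma_j^{-2}$ for every starting value. By the Markov property the length has an exponential tail on this scale. Stage $j$ is reached with probability at most $e^{-j(j-1)/8}$, and the claim follows from Minkowski's inequality.
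\end{proof}

Complex conjugates, and sums and products of a bounded number of $N$-estimable quantities, are $N$-estimable. So is the integral of an $N$-estimable function against a probability measure that can be sampled at polynomial cost. The next lemma provides three further operations.

\begin{lemma}\label{l:calc}
Let $x$ be $N$-estimable and let $1/\poly(N)\le\gamma\le1$ be known.
\begin{enumerate}[(a)]
\item If $x$ is real and $a+\gamma\le x\le b-\gamma$ with known $a,b$, then $x$ has an estimator with values in $[a,b]$ and cost polynomial in $N$.
\item If $|x|\ge\gamma$, then $1/x$ is $N$-estimable.
\item If $\Re x\ge0$, then $e^{-x}$ has an estimator of modulus at most $e^2$ and cost polynomial in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|\wh x|\le D=\poly(N)$ with $D\ge1$.

(a) After intersecting $[a,b]$ with $[-D-1,D+1]$ and increasing $D$ by one, we have $[a,b]\subseteq[-D,D]$. The estimator gives an $\frac{x+D}{2D}$-coin, and Lemma~\ref{l:factory} turns it into an $\frac{x+D}{b+D}$-coin. Exchanging heads and tails gives a $\frac{b-x}{b+D}$-coin, and Lemma~\ref{l:factory} turns this into a $\frac{b-x}{b-a}$-coin. In both applications the factor is at most $D/\gamma$ and the new probability is at most $1-\gamma/(2D)$. Return $a$ on heads and $b$ on tails.

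(b) Put $\theta=|x|^2/(2D^2)$ and $\theta_0=\gamma^2/(4D^2)$, so that $\theta\ge2\theta_0$. Part (a) gives a $\theta$-coin, and Lemma~\ref{l:factory} gives a $\frac{1-\theta}{1-\theta_0}$-coin. Draw $n\in\N_0$ with probability $\theta_0(1-\theta_0)^n$ and toss the latter coin $n$ times. Return $1/\theta_0$ if all tosses are heads, and $0$ otherwise. The mean is $1/\theta$. Now use $1/x=\ol x/(2D^2\theta)$.

(c) Applying (a) to $\Re x$, we may assume that $\Re\wh x\ge-1$ and $|\wh x|\le D$. Then $|D^2-\wh x|\le D^2+2$. Let $K$ be Poisson with mean $D^2+2$ and return
$$
e^2\prod_{i=1}^K\frac{D^2-\wh x_i}{D^2+2},
$$
where the $\wh x_i$ are independent copies of $\wh x$. This Poisson estimator (cf.\ \cite{BPRF}) has mean $e^{-x}$.
\end{proof}

We refer to Lemma~\ref{l:calc}(a) as \emph{squeezing}. For complex numbers it is applied to the real and imaginary parts. Its point is that the bound on an estimator can be replaced by a known bound on the estimated quantity.

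\begin{lemma}\label{l:kernel}
Let $\pi$ be a probability measure that can be sampled at cost polynomial in $N$. Let the real kernel $K(x,u)$ and the function $f(u)$ be $N$-estimable, and write $Kf(x)=\int K(x,u)f(u)\,\pi(du)$.
\begin{enumerate}[(a)]
\item Suppose that $K\ge0$ and $K1\le1$, and let $1/\poly(N)\le\gamma\le1$. Then $K^jf(x)$ has an estimator bounded by $(1+\gamma)^j\poly(N)$ that consists of $j+1$ calls of procedures with cost polynomial in $N$.
\item If $|K|\le1/4$, then $\sum_{j\ge0}K^jf(x)$ is $N$-estimable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $Z(x)=K1(x)+\gamma/3\in[\gamma/3,1+\gamma/3]$. Squeezing gives a nonnegative bounded estimator of $K(x,u)+\gamma/3$. Hence rejection sampling from $\pi$ yields, at polynomial cost, a point with law $(K(x,u)+\gamma/3)\pi(du)/Z(x)$. Squeezing also gives a $Z(x)/(1+2\gamma/3)$-coin.

We define a random step from $x$ to a point $u$ with a weight $W$. With probability $(1+2\gamma/3)/(1+\gamma)$, draw $u$ from the law just described, toss the coin, and set $W=1+\gamma$ on heads and $W=0$ on tails. Otherwise draw $u$ from $\pi$ and set $W=-(1+\gamma)$. Then $E[W\phi(u)]=K\phi(x)$ for all bounded measurable $\phi$. Make $j$ such steps and multiply the weights by an estimator of $f$ at the final point.

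(b) Squeeze the estimator of $K$ into $[-\frac12,\frac12]$. Draw $j\in\N_0$ with probability $2^{-j-1}$, put $u_0=x$, draw $u_1,\dots,u_j$ from $\pi$, and return $2^{j+1}\wh f(u_j)\prod_{i=1}^j\wh K(u_{i-1},u_i)$.
\end{proof}

\section{Estimating the resolvent}\label{sec:res}

In this section and the next, $Y$ has an arbitrary scale function $s$. For an interval $U=(a,b)$ we write $s(U)=s(b)-s(a)$.

We first recall some spectral theory (see \cite[Sections 4.6 and 4.11]{IM}). Let $U=(a,b)$ with $a,b\in I$. The Green function
$$
G_U(x,z)=\frac{(s(x\wedge z)-s(a))\,(s(b)-s(x\vee z))}{s(U)},\qquad x,z\in U,
$$
defines a positive operator on $L^2(U,m)$. Its trace $\int_UG_U(u,u)\,m(du)$ is finite by Feller's test. Denote its eigenvalues by $1/\lambda_j$, where $0<\lambda_1(U)\le\lambda_2(U)\le\cdots$, and its continuous orthonormal eigenfunctions by $e_j$. The transition density and the resolvent density, with respect to $m$, of $Y$ killed at $H_U$ are
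$$
p^U_t(x,z)=\sum_je^{-\lambda_jt}e_j(x)e_j(z),\qquad g^U_\zeta(x,z)=\sum_j\frac{e_j(x)e_j(z)}{\lambda_j+\zeta},
$$
and $g_0^U=G_U$. All these kernels are extended by zero outside $U\times U$. We put
$$
\Theta_U(t)=\sum_je^{-\lambda_jt},\qquad\tr_U(\zeta)=\sum_j\frac1{\lambda_j+\zeta}=\int g^U_\zeta(u,u)\,m(du),\qquad\Delta_U(\zeta)=\prod_j\Big(1+\frac\zeta{\lambda_j}\Big),
$$
with $\Theta_\emptyset=0$ and $\Delta_\emptyset=1$. On the closed sector $\Sigma=\{\zeta:|\arg\zeta|\le2\pi/3\}$ we have $|\lambda_j+\zeta|\ge\lambda_j/2$, and therefore
\begin{equation}\label{eq:sector}
|g^U_\zeta(x,z)|\le2\sqrt{G_U(x,x)G_U(z,z)},\qquad|\tr_U(\zeta)|\le2\tr_U(0)\le\tfrac12s(U)m(U).
\end{equation}

\begin{lemma}\label{l:bracket}
If $n-1$ points divide $U$ into open intervals $U_1,\dots,U_n$, then for all $t,\delta>0$
$$
\Theta_U(t)\ge\sum_{i=1}^n\Theta_{U_i}(t),\qquad\int_0^\delta\Theta_U(t)\,dt\le(n-1)\delta+\sum_{i=1}^n\tr_{U_i}(0).
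$$
\end{lemma}

\begin{proof}
The kernel $G_U$ is the covariance of a Brownian bridge indexed by $s(x)$. Conditioning the bridge on its values at the division points shows that $G_U-\sum_iG_{U_i}$ is positive semidefinite of rank at most $n-1$. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $\sum_iG_{U_i}$. The min-max principle gives $1/\lambda_{j+n-1}(U)\le\mu_j\le1/\lambda_j(U)$. Both claims follow, the second because $\int_0^\delta e^{-\lambda t}dt\le\min\{\delta,1/\lambda\}$.
\end{proof}

The following condition on an interval $J=(\alpha,\beta)$ and a known number $N\ge2$ describes what the algorithm needs to know. It covers both the queries (Q1), (Q2) and point evaluations.

\smallskip\noindent
\textbf{Condition~(E)} We have $|J|\le N$. On $J$ we have $s(dx)=\sigma(x)\,dx$ and $m(dx)=\rho(x)\,\pi(dx)$, where $\pi$ is a probability measure on $J$ that can be sampled at cost polynomial in $N$, and where $\sigma(x)$ and $\rho(x)$ are $N$-estimable and lie in $[1/N,N]$.

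\smallskip
Under (E) we have $s(J)\le N^2$ and $m(J)\le N$. For an interval $U\subseteq J$, the average $s(U)/|U|$ of $\sigma$ is $N$-estimable and lies in $[1/N,N]$. Let $G^0_U$ be the Green function for $s(x)=x$, which is explicit. By Lemma~\ref{l:calc}(b),
\begin{equation}\label{eq:ratio}
G_U(x,z)/G_U^0(x,z)\text{ is $N$-estimable and lies in }[N^{-3},N^3],\qquad x,z\in U.
\end{equation}

The Neumann series for $g_\zeta^U$ converges only for small $\zeta$, and the Fredholm series leads to a cost that grows faster than every power of $|\zeta|$. The next result avoids both problems.

\begin{propo}\label{p:res}
Assume (E). For all open intervals $U\subseteq J$, all $x,z\in U$ and all $\zeta\in\Sigma$, the number $g_\zeta^U(x,z)$ is $(N+|\zeta|)$-estimable.
\end{propo}

\begin{proof}
Increasing $N$, we may assume $0<\mu:=|\zeta|\le N$. We drop $U=(a,b)$ from the notation. Kernels act on functions, and are composed, with respect to $m$. Thus Lemma~\ref{l:kernel} applies to a kernel $K$ in the form $K(x,u)\rho(u)$.

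\smallskip
\textbf{1.} We first treat a birth and death process. Let $n=\lceil16N^8\rceil$, $\ell=|U|/n$ and $x_i=a+i\ell$. Put $[x]=x_i$ for $x\in[x_i,x_{i+1})$ and $\wt G(x,z)=G([x],[z])$. As a function of $s(x)$ and $s(z)$, the kernel $G$ is $1$-Lipschitz in each variable. Hence
\begin{equation}\label{eq:GG}
|G-\wt G|\le2N^2/n .
\end{equation}
Define
$$
t_i=\frac{s(x_i)-s(a)}\ell,\qquad c_i=\frac1{t_{i+1}-t_i},\qquad m_i=m([x_i,x_{i+1})),\qquad d_i=c_{i-1}+c_i+\ell\mu m_i .
$$
The matrix $(G(x_i,x_k))_{0<i,k<n}$ is the inverse of the matrix $A$ given by
$$
\ell(Af)_i=c_{i-1}(f_i-f_{i-1})+c_i(f_i-f_{i+1}),\qquad f_0=f_n=0 .
$$
For $[x]=x_i$ and $[z]=x_k$, let $\wt g(x,z)$ be the $(i,k)$ entry of $(A+\mu\operatorname{diag}(m_i))^{-1}$, and let it be zero if $i=0$ or $k=0$. Then
\begin{equation}\label{eq:tilde}
\wt g=\wt G-\mu\wt g\wt G,\qquad\wt g(x_i,x_k)=\ell\sum_{j\ge0}\frac{Q^j(i,k)}{d_k},
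\end{equation}
where $Q$ is the matrix on $\{1,\dots,n-1\}$ whose nonzero entries are $Q(i,i+1)=c_i/d_i$ and $Q(i,i-1)=c_{i-1}/d_i$. In particular $0\le\wt g\le\wt G\le N^2$.

Put $w_i=t_i(t_n-t_i)$. For $0<i<n$, the numbers $c_{i-1},c_i,d_i,w_i$ and their reciprocals are $N$-estimable. A direct computation gives $\ell(Aw)_i=t_{i+1}-t_{i-1}\ge2/N$. It follows that
$$
(Qw)_i\le w_i-\frac2{Nd_i}\le(1-\gamma)w_i
$$
with a known $\gamma=1/\poly(N)\le1/2$. So Lemma~\ref{l:kernel}(a) applies to the uniform distribution on $\{1,\dots,n-1\}$ and the kernel
$$
(n-1)\,\frac{Q(i,k)\,w_k}{(1-\gamma)\,w_i}.
$$
We use it with $\gamma/2$ in place of $\gamma$ and obtain an estimator of $Q^j(i,k)/d_k$ bounded by
$$
(1-\gamma)^j(1+\gamma/2)^j\poly(N)\le(1-\gamma/2)^j\poly(N).
$$
Draw $j$ with probability $\frac\gamma2(1-\frac\gamma2)^j$ and divide the estimator by this probability. By \eqref{eq:tilde}, this shows that $\wt g$ is $N$-estimable.

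\smallskip
\textbf{2.} Next we remove the discretization. By \eqref{eq:tilde} we have $(1-\mu\wt g)(1+\mu\wt G)=1$. Applying $1-\mu\wt g$ to the resolvent equation $(1+\mu G)g_\mu=G$ yields
$$
(1+V)g_\mu=(1-\mu\wt g)G,\qquad\text{where }V=\mu(1-\mu\wt g)(G-\wt G).
$$
The kernels $V$ and $(1-\mu\wt g)G$ are $N$-estimable. By \eqref{eq:GG},
$$
|V(x,u)|\rho(u)\le N\,(1+N^4)\,\frac{2N^2}n\,N\le\frac14 .
$$
Hence $g_\mu=\sum_{j\ge0}(-V)^j(1-\mu\wt g)G$ is $N$-estimable by Lemma~\ref{l:kernel}(b).

\smallskip
\textbf{3.} Finally we rotate $\mu$ into $\zeta=\mu\omega$. The kernel $R=\mu g_\mu$ is nonnegative, satisfies $R1\le1$, and has the eigenvalues $r_j=\mu/(\mu+\lambda_j)\in(0,1)$. With $\vartheta=|\omega-1|^2\le3$ we have
$$
\frac{\lambda_j+\mu}{\lambda_j+\zeta}=\frac1{1+(\omega-1)r_j}=\frac{1+(\ol\omega-1)r_j}{1-\vartheta r_j(1-r_j)},\qquad0\le\vartheta r_j(1-r_j)\le\frac34 .
$$
Put $K=\vartheta R(1-R)$. The eigenfunction expansions give
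$$
g_\zeta=\sum_{i\ge0}K^i\big(1+(\ol\omega-1)R\big)g_\mu\qquad\text{and}\qquad|K^i(x,u)|\le4N^3(3/4)^i,\quad i\ge1 .
$$
Choose $i_0\le c\log N$ such that $4N^4(3/4)^{i_0}\le1/4$. For $i\le i_0$, the operator $K^i$ is a polynomial in $R$ of degree at most $2i$ whose coefficients have absolute sum at most $6^i$. Apply Lemma~\ref{l:kernel}(a) to $R$ with $\gamma=1$. For every $N$-estimable $f$ we get an estimator of $K^if$ bounded by $24^{i_0}\poly(N)=\poly(N)$. Consequently the kernels
$$
K^{i_0}\qquad\text{and}\qquad F=\sum_{i<i_0}K^i\big(1+(\ol\omega-1)R\big)g_\mu
$$
are $N$-estimable. Since $|K^{i_0}(x,u)|\rho(u)\le1/4$ and $g_\zeta=\sum_{j\ge0}(K^{i_0})^jF$, Lemma~\ref{l:kernel}(b) completes the proof.
\end{proof}

\begin{corollary}\label{c:heat}
Assume (E) and let $U\subseteq J$ be an open interval.
\begin{enumerate}[(a)]
\item For $t>0$ and $x,z\in U$, the numbers $\Theta_U(t)$ and $p_t^U(x,z)$ have estimators bounded by $\poly(N)/t$, with cost polynomial in $N+1/t$.
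\item For $\Re\zeta\ge0$, the number $\log\Delta_U(\zeta)=\sum_j\log(1+\zeta/\lambda_j)$ is $(N+|\zeta|)$-estimable.
\item For $\delta\in(0,1]$ we have $\int_0^\delta\Theta_U(t)\,dt\le2N^3\sqrt\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{p:res}, \eqref{eq:sector} and squeezing, $g_\zeta^U(x,z)$ and $\tr_U(\zeta)$ have estimators with cost polynomial in $N+|\zeta|$ and with a bound $\poly(N)$ that does not depend on $\zeta\in\Sigma$. With $\omega=e^{2\pi i/3}$, Cauchy's formula gives
$$
\Theta_U(t)=\frac1\pi\Im\int_0^\infty\omega e^{\omega ut}\tr_U(\omega u)\,du ,
$$
and the same formula expresses $p_t^U$ through $g^U_{\omega u}$. Since $|e^{\omega ut}|=e^{-ut/2}$, part (a) follows by drawing $u$ from the exponential law with rate $t/2$. Part (b) follows from $\log\Delta_U(\zeta)=\zeta\int_0^1\tr_U(u\zeta)\,du$. For (c), use Lemma~\ref{l:bracket} with $n=\lceil\delta^{-1/2}\rceil$ intervals of equal length, and note that $\sum_i\tr_{U_i}(0)\le N^3/n$.
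\end{proof}

\section{Sampling the exit times}\label{sec:exit}

Let $J=(\alpha,\beta)$ with $\alpha,\beta\in I$. For $x\in J$ and $z\in[\alpha,\beta]$ we define
$$
k_{x,z}=\Theta_J-\Theta_{(\alpha,x\wedge z)}-\Theta_{(x\vee z,\beta)} .
$$
Lemma~\ref{l:bracket} shows that
\begin{equation}\label{eq:k}
0\le\Theta_{(x\wedge z,\,x\vee z)}\le k_{x,z}\le\Theta_J .
\end{equation}
For an integrable function $k\ge0$ on $(0,\infty)$, let $S(k)$ denote the sum of the points of a Poisson process on $(0,\infty)$ with intensity $k(t)\,dt/t$. Then $E[e^{-\zeta S(k)}]=e^{-\Psi(\zeta)}$ for $\Re\zeta\ge0$, where
$$
\Psi(\zeta)=\int_0^\infty(1-e^{-\zeta t})\,k(t)\,\frac{dt}t .
$$
Adding functions $k$ corresponds to adding independent random variables. For $k(t)=ne^{-\lambda t}$ we have $\Psi(\zeta)=n\log(1+\zeta/\lambda)$, so that $S(k)$ has the gamma law with shape $n$ and rate $\lambda$.

The following lemma is classical in substance, cf.\ \cite{Ke}.

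\begin{lemma}\label{l:id}
For $z\in\{\alpha,\beta\}$, the law of $S(k_{x,z})$ is the $P_x$-law of $H_J$ given $Y_{H_J}=z$. For $z\in J$, the random variable $S(k_{x,z})$ has the density $t\mapsto p_t^J(x,z)/G_J(x,z)$.
\end{lemma}

\begin{proof}
Let $\zeta>0$. For $\alpha=u_0<u_1<\dots<u_n<u_{n+1}=u$, the covariance determinant of the Brownian bridge is
$$
\det\big(G_{(\alpha,u)}(u_i,u_j)\big)_{1\le i,j\le n}=\frac{\prod_{i=0}^n(s(u_{i+1})-s(u_i))}{s(u)-s(\alpha)} .
$$
Insert this into the Fredholm series of $\Delta_{(\alpha,u)}(\zeta)=\det(1+\zeta G_{(\alpha,u)})$. We see that $\psi(u)=(s(u)-s(\alpha))\Delta_{(\alpha,u)}(\zeta)$ is the Picard series for the equation
$$
\psi(u)=s(u)-s(\alpha)+\zeta\int_{(\alpha,u)}(s(u)-s(u'))\,\psi(u')\,m(du').
$$
So $\psi$ is the increasing solution of $\frac d{dm}\frac d{ds}\psi=\zeta\psi$ that vanishes at $\alpha$ with slope one. Likewise, $\chi(u)=(s(\beta)-s(u))\Delta_{(u,\beta)}(\zeta)$ is the decreasing solution that vanishes at $\beta$. Their Wronskian is $\psi(\beta)$. By symmetry we may assume $x\le z$. The standard formulas
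$$
E_x[e^{-\zeta H_J};Y_{H_J}=\beta]=\frac{\psi(x)}{\psi(\beta)},\qquad g_\zeta^J(x,z)=\frac{\psi(x)\chi(z)}{\psi(\beta)}
$$
show that, in both cases, the law in the statement has the Laplace transform $\Delta_{(\alpha,x)}\Delta_{(z,\beta)}/\Delta_J$. This is also the Laplace transform of $S(k_{x,z})$.
\end{proof}

Let a known number $\Lambda\in[1,\log N]$ be given. We call $k$ \emph{admissible} if the following holds with some $D=\poly(N)\ge1$.
\begin{itemize}
\item[(K1)] $k(t)\ge e^{-\Lambda t}$ for all $t>0$.
\item[(K2)] $\int_0^\delta k(t)\,dt\le D\sqrt\delta$ for all $\delta\in(0,1]$.
\item[(K3)] For $t>0$, the number $k(t)$ has an estimator bounded by $D/t$ with cost polynomial in $N+1/t$. For $\Re\zeta\ge0$, the number $\Psi(\zeta)$ is $(N+|\zeta|)$-estimable.
\end{itemize}
Under (E), Corollary~\ref{c:heat} and \eqref{eq:k} show that
\begin{equation}\label{eq:adm}
k_{x,z}(t)+ne^{-\Lambda t},\quad|n|\le2B+3,\quad\text{is admissible whenever it satisfies (K1).}
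\end{equation}

For admissible $k$ and $\delta\in(0,1]\cup\{\infty\}$, let $S_\delta$ be the sum of those Poisson points that do not exceed $\delta$. Thus $S_\infty=S(k)$. Put $\varphi(u)=(u^+)^Be^{-\Lambda u}$ and
$$
F(t,\delta)=t^{-B}E[\varphi(t-S_\delta)]\in[0,1],\qquad t>0 .
$$
If $\Gamma$ is an independent gamma variable with shape $B+1$ and rate $\Lambda$, then
\begin{equation}\label{eq:dens}
\Gamma+S_\delta\text{ has the continuous density }\ t\mapsto\frac{\Lambda^{B+1}}{B!}\,t^BF(t,\delta).
\end{equation}
The number $F(t,\delta)$ may be far too small for squeezing. Nevertheless we can make a coin from it.

\begin{lemma}\label{l:coin}
Let $k$ be admissible, $t\in(0,1]$ and $\delta\in(0,1]\cup\{\infty\}$. There is an $F(t,\delta)$-coin with cost polynomial in $N+1/t+1/\delta$.
\end{lemma}

\begin{proof}
\textbf{1.} Let $\delta'\in(0,1]$. We can draw the Poisson points in any subinterval of $(\delta',1]$, and decide whether there is a point in $(1,\infty)$, at cost polynomial in $N+1/\delta'$.

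Indeed, on $(\delta',1]$ we have $1/N\le k(u)\le D/\delta'$. Squeezing gives a $k(u)\delta'/(2D)$-coin, with which we thin a Poisson process of intensity $2D\,du/(\delta'u)$. The mean number $\int_1^\infty k(u)\,du/u$ of points in $(1,\infty)$ is at least $N^{-2}/2$ by (K1). It is $N$-estimable by (K3), if we draw $u$ with density $u^{-2}$. So squeezing and thinning also give the number of these points.

\smallskip
\textbf{2.} We prove the lemma in the case where $\delta\le1$ and $E[S_\delta]\le t/4$. Then $P(S_\delta\le t/2)\ge1/2$. Distinguishing whether $t-S_\delta$ is at least $t/2$, we find
\begin{equation}\label{eq:Fbounds}
2^{-B-1}/N\le F(t,\delta)\le\max\{2^{-B},e^{-t/2}\}\le1-t/4 .
\end{equation}
The Laplace transform of $\varphi$ is $B!\,(\zeta+\Lambda)^{-B-1}$. Inverting it along the line $\Re\zeta=1/t$ and using Fubini's theorem gives
$$
F(t,\delta)=\frac{B!}{2\pi}\int_\R\frac{e^{1+i\xi}}{(1+\Lambda t+i\xi)^{B+1}}\,\exp\Big(-\Psi_\delta\Big(\frac{1+i\xi}t\Big)\Big)\,d\xi,
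$$
where
$$
\Psi_\delta(\zeta)=\Psi(\zeta)-\int_\delta^\infty(1-e^{-\zeta u})\,k(u)\,\frac{du}u
$$
is the Laplace exponent of $S_\delta$. Drawing $u>\delta$ with density $\delta u^{-2}$, we see from (K3) that $\Psi_\delta(\zeta)$ is $(N+|\zeta|+1/\delta)$-estimable. Its real part is nonnegative. By Lemma~\ref{l:calc}(c), $\exp(-\Psi_\delta(\zeta))$ has an estimator of modulus at most $e^2$.

Now draw $\xi$ with density $\frac B2(1+|\xi|)^{-B-1}$. Taking real parts, we obtain an estimator of $F(t,\delta)$ bounded by $C$. Given $\xi$, its cost is polynomial in $N+1/\delta+(1+|\xi|)/t$. Since $\xi$ has finite moments of all orders below $B$, the unconditional cost is polynomial in $N+1/t+1/\delta$. By \eqref{eq:Fbounds} we can squeeze the estimator into $[0,1]$.

\smallskip
\textbf{3.} In the general case we proceed in rounds. Put $\delta^*(u)=(u/(8D))^2$ for $u\in(0,1]$. By (K2),
\begin{equation}\label{eq:delta}
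E[S_{\delta^*(u)}]\le u/8 .
\end{equation}
Start with $(t_0,\delta_0)=(t,\delta)$. In round $j\ge0$, set $\delta_{j+1}=\delta_j\wedge\delta^*(t_j)$ and draw the Poisson points in $(\delta_{j+1},\delta_j]$ by Step~1. Return tails if one of them exceeds $1$. Otherwise let $t_{j+1}$ be $t_j$ minus their sum, and return tails with probability $1-(t_{j+1}^+/t_j)^B$. If we have not returned, there are two possibilities.
\begin{itemize}
\item If $t_{j+1}\ge t_j/2$, then $E[S_{\delta_{j+1}}]\le t_{j+1}/4$ by \eqref{eq:delta}. Toss an $F(t_{j+1},\delta_{j+1})$-coin by Step~2 and return the result.
\item If $t_{j+1}<t_j/2$, start round $j+1$.
\end{itemize}
Each round is followed by another with probability at most $2^{-B}$, so the procedure terminates. Poisson points in disjoint sets are independent, and hence
$$
F(t_j,\delta_j)=E\big[(t_{j+1}^+/t_j)^BF(t_{j+1},\delta_{j+1})\,\big|\,t_j,\delta_j\big],
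$$
where the integrand is zero if $t_{j+1}\le0$ or some point exceeds $1$. Iterating this identity shows that heads has probability $F(t,\delta)$.

Let $A_j$ be the event that round $j$ is started. Given the past, the cost of this round has $L^q$-norm at most $\poly(N+1/t+1/\delta)\,(t/t_j)^c$. Suppose that $(c+1)q\le B$ for this $c$. On $A_j$ we have
$$
E\big[1_{A_{j+1}}(t_j/t_{j+1})^{cq}\,\big|\,\text{rounds before }j\big]\le\sup_{0<u<1/2}u^{B-cq}\le2^{-q}.
$$
Therefore $\|1_{A_j}(t/t_j)^c\|_{L^q}\le2^{-j}$. Summing over $j$ completes the proof.
\end{proof}

To \emph{draw a random time up to $1$} means to return its value if it is at most $1$, and otherwise to report that it exceeds $1$.

\begin{lemma}\label{l:sample}
If $k$ is admissible, then $\Gamma+S(k)$ can be drawn up to $1$ at cost polynomial in $N$.
\end{lemma}

\begin{proof}
Let $\delta=\delta^*(1)$. Step~1 of the preceding proof deals with the points above $\delta$. It remains to draw $\Gamma+S_\delta$ up to $1$.

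Consider a trial in which we draw $t\in(0,1)$ with density $(B+1)t^B$ and then toss an $F(t,\delta)$-coin. Its cost is polynomial in $N$, because $1/t$ has a finite moment of order $B$. By \eqref{eq:dens}, the law of $t$ given heads is the law of $\Gamma+S_\delta$ given $\Gamma+S_\delta\le1$. Moreover, $\theta=P(\Gamma+S_\delta\le1)$ equals the probability of heads times the known factor $\Lambda^{B+1}/(B+1)!\le N$. So $\theta$ is $N$-estimable. Furthermore,
$$
1/C\le\tfrac34P(\Gamma\le\tfrac12)\le\theta\le P(\Gamma\le1)\le1-1/N .
$$
Squeezing gives a $\theta$-coin. If it shows tails, report that the time exceeds $1$. Otherwise repeat the trial until it gives heads and return the last $t$. Each trial succeeds with probability at least $1/(CN)$.
\end{proof}

It remains to find the gamma summand inside an exit time. We call an interval $U$ \emph{$\Lambda$-slow} if
$$
\Theta_U(t)\ge(2B+4)e^{-\Lambda t}\quad\text{for all }t>0 .
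$$
By Lemma~\ref{l:bracket}, an interval that contains a $\Lambda$-slow interval is $\Lambda$-slow. Every interval is $\Lambda$-slow for some $\Lambda$. To see this, divide $U$ into $2B+4$ intervals $U_i$ of equal length and let $U_i'$ be the open middle third of $U_i$. Testing $G_{U_i}$ with the indicator of $U_i'$ gives $1/\lambda_1(U_i)\ge m(U_i')\inf_{U_i'\times U_i'}G_{U_i}$. By Lemma~\ref{l:bracket},
\begin{equation}\label{eq:slow}
U\text{ is $\Lambda$-slow if }\ \Lambda\,m(U_i')\inf_{U_i'\times U_i'}G_{U_i}\ge1\ \text{ for all }i .
\end{equation}
In natural scale the infimum is $|U_i|/9$, so $2B+4$ queries (Q1) provide a suitable $\Lambda$.

\begin{propo}\label{p:exit}
Assume (E). Let $x\in J$ have distance at least $1/N$ from $\alpha$ and $\beta$, and let $(\alpha,x)$ and $(x,\beta)$ be $\Lambda$-slow, where $\Lambda\in[1,\log N]$ is known. Then under $P_x$
\begin{equation}\label{eq:split}
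(H_J,Y_{H_J})\stackrel d=(\Gamma'+V,Z),
\end{equation}
where $V\ge0$, and $\Gamma'$ is independent of $(V,Z)$ and gamma distributed with shape $B+2$ and rate $\Lambda$. At cost polynomial in $N$ one can draw $Z$ and, jointly with it, $V$ up to $1$. Consequently one can draw $Y_{H_J}$ jointly with $H_J$ up to $1$.
\end{propo}

\begin{proof}
The probability $P_x(Y_{H_J}=\beta)=(s(x)-s(\alpha))/s(J)$ is $N$-estimable and lies in $[N^{-4},1-N^{-4}]$. So we can draw $Z$ by squeezing. By \eqref{eq:k} we have $k_{x,Z}(t)\ge(2B+4)e^{-\Lambda t}$. Given $Z$, let $V$ be distributed as $S(k_{x,Z}-(B+2)e^{-\Lambda\,\cdot})$. Then \eqref{eq:split} follows from Lemma~\ref{l:id}. Given $Z$, the time $V$ has the law of $\Gamma+S(k)$ with $k=k_{x,Z}-(2B+3)e^{-\Lambda\,\cdot}$. This function is admissible by \eqref{eq:adm}, and Lemma~\ref{l:sample} applies.
\end{proof}

We note for later use that \eqref{eq:split} implies
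\begin{equation}\label{eq:survive}
P_x(H_J>t)\ge e^{-\Lambda t},\qquad t\ge0 .
\end{equation}

\section{Proofs of Theorems \ref{th:main} and \ref{th:sde}}\label{sec:proofs}

The process $(Y_{Tt})_{t\ge0}$ has speed measure $m/T$. We may therefore take the horizon to be $1$ whenever convenient. Both theorems rest on the following local result.

\begin{propo}\label{p:local}
Assume (E) and let $x\in J$. Suppose that we know $\varrho\ge1/N$ and $\Lambda\in[1,\log N]$ such that $(x-2\varrho,x+2\varrho)\subseteq J$, the intervals $(x-\varrho,x)$ and $(x,x+\varrho)$ are $\Lambda$-slow, and
\begin{equation}\label{eq:small}
s\big((x-\varrho,x+\varrho)\big)\,m\big((x-\varrho,x+\varrho)\big)\le1 .
\end{equation}
Then the law $P_x(Y_1\in\cdot\mid H_J>1)$ and the $P_x$-law of $(H_J\wedge1,Y_{H_J\wedge1})$ can be sampled at cost polynomial in $N$.
\end{propo}

\begin{proof}
By Proposition~\ref{p:exit} it suffices to treat the first law. It is proportional to $p^J_1(x,z)\rho(z)\,\pi(dz)$. We construct, for every $z\in J$, a $p_1^J(x,z)/D'$-coin of polynomial cost, where $D'=\poly(N)$. Then we draw $z$ from $\pi$ and accept it if this coin and a $\rho(z)/(2N)$-coin both show heads. By \eqref{eq:survive}, the probability of acceptance is $P_x(H_J>1)/(2ND')\ge1/\poly(N)$, which proves the claim. Since $D'$ can always be increased, we may treat two ranges of $z$ separately.

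\smallskip\noindent
\emph{Case 1:} $|z-x|\ge\varrho$. By \eqref{eq:k} and \eqref{eq:adm}, the function $k=k_{x,z}-(B+1)e^{-\Lambda\,\cdot}$ is admissible. Lemma~\ref{l:id} and \eqref{eq:dens} give
\begin{equation}\label{eq:far}
p_1^J(x,z)=G_J(x,z)\,\frac{\Lambda^{B+1}}{B!}\,F(1,\infty).
\end{equation}
Here $\Lambda^{B+1}/B!\le(B+1)N$ is known. Squeezing \eqref{eq:ratio} and using $G_J^0\le N$ yields a $G_J(x,z)/(2N^4)$-coin. Lemma~\ref{l:coin} yields an $F(1,\infty)$-coin.

\smallskip\noindent
\emph{Case 2:} $|z-x|<\varrho$. By Corollary~\ref{c:heat}(a) and squeezing, it is enough to show that
\begin{equation}\label{eq:near}
p_1^J(x,z)\ge1/\poly(N).
\end{equation}
From $z$ the process reaches $x$ before $H_J$ with probability at least $N^{-4}$. So $P_z(H_J>\frac12)\ge N^{-5}$ by \eqref{eq:survive}, and the Cauchy--Schwarz inequality gives
$$
p_1^J(z,z)=\int p^J_{1/2}(z,u)^2\,m(du)\ge\frac{P_z(H_J>1/2)^2}{m(J)}\ge N^{-11}.
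$$
Now let $z\ne x$ and let $U$ be the open interval with center $x$ and endpoint $z$. Then $P_x(Y_{H_U}=z)\ge N^{-2}/2$. By Lemma~\ref{l:id}, \eqref{eq:k} and \eqref{eq:small}, the conditional mean of $H_U$ given $Y_{H_U}=z$ is at most $\tr_U(0)\le1/4$. Hence, with probability at least $N^{-2}/4$, the process reaches $z$ by time $1/2$ without leaving $J$. As $p_t^J(z,z)$ decreases in $t$, the strong Markov property gives $p_1^J(x,z)\ge N^{-13}/4$.
\end{proof}

We also need a version for an accessible boundary point near which $m$ is infinite. Here we make no claim about moments.

\begin{lemma}\label{l:boundary}
Let $Y$ be in natural scale, let $J$ be a bounded open interval with endpoints in $I$, and let $x\in J$. Using (Q1) and (Q2), the $P_x$-law of $(H_J\wedge1,Y_{H_J\wedge1})$ can be sampled at almost surely finite cost.
\end{lemma}

\begin{proof}
Choose $\varrho$ such that $J'=(x-2\varrho,x+2\varrho)$ has its closure in $J$ and \eqref{eq:small} holds. Choose $\Lambda\ge1$ by \eqref{eq:slow} so that $(x-\varrho,x)$ and $(x,x+\varrho)$ are $\Lambda$-slow. We run the procedure of Proposition~\ref{p:local}, now asking of each estimator only that it terminates almost surely and has a known bound. The constructions of Sections \ref{sec:coins} and \ref{sec:exit} preserve these properties. Finiteness of $m(J)$ was used in four places, which we modify as follows.

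For an open interval $U\subseteq J$, let $d_U(u)$ be the distance of $u$ from the complement of $U$, and put $M_U=\int d_U\,dm$. Then $G_U(u,u)\le d_U(u)$, and $M_U\le M_J<\infty$ by Feller's test. Since $d_U$ is piecewise affine, we can compute $M_U$ and sample from $d_Um/M_U$.

\smallskip
\textbf{1.} \emph{Estimators of the resolvent.} Let $\zeta\in\Sigma\setminus\{0\}$. Let $K$ be Poisson with mean $|\zeta|M_U$, and draw $u_1,\dots,u_K$ from $d_Um/M_U$. By the Fredholm series and Hadamard's inequality,
$$
e^{|\zeta|M_U}\Big(\frac\zeta{|\zeta|}\Big)^K\,\frac{\det(G_U(u_i,u_j))_{i,j\le K}}{d_U(u_1)\cdots d_U(u_K)}
$$
is an estimator of $\Delta_U(\zeta)$ bounded by $e^{|\zeta|M_J}$. We have $|1+\zeta/\lambda_j|\ge\max\{\frac12,1-|\zeta|/\lambda_j\}\ge e^{-2|\zeta|/\lambda_j}$, so that $|\Delta_U(\zeta)|\ge e^{-2|\zeta|M_J}$. For $U=(a,b)$ and $u\le z$, the proof of Lemma~\ref{l:id} and analytic continuation give
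$$
g^U_\zeta(u,z)/G_U(u,z)=\Delta_{(a,u)}(\zeta)\,\Delta_{(z,b)}(\zeta)/\Delta_U(\zeta).
$$
By Lemma~\ref{l:calc}(b), this ratio has an estimator bounded uniformly in $u$ and $z$. Drawing $u=z$ from $d_Um/M_U$ gives a bounded estimator of $\tr_U(\zeta)$. By \eqref{eq:sector} and squeezing, the bounds for $g_\zeta^U$ and $\tr_U(\zeta)$ can be made independent of $\zeta$. The estimators in Corollary~\ref{c:heat}(a) and (b) are now obtained as before.

\smallskip
\textbf{2.} \emph{Small jumps.} Property (K2) served only to find a number $\delta^*(u)\le1$ satisfying \eqref{eq:delta}. Divide $J$ into $n$ intervals $U_i$ of equal length. Lemma~\ref{l:bracket} gives $\int_0^\delta\Theta_J\,dt\le n\delta+\sum_iM_{U_i}$, and the last sum tends to zero as $n\to\infty$ by dominated convergence. So finitely many queries provide $\delta^*(u)$.

\smallskip
\textbf{3.} \emph{The lower bound \eqref{eq:near}.} We use $p_1^J\ge p_1^{J'}$. Since $m(J')<\infty$, the bound \eqref{eq:near} holds for $J'$ with a known $N$.

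\smallskip
\textbf{4.} \emph{The proposal.} We draw $z$ from $d_Jm/M_J$ and accept it with probability proportional to $p_1^J(x,z)/d_J(z)$. In Case~1 this is possible by \eqref{eq:far}, because $G_J(x,z)\le d_J(z)$ is explicit. In Case~2 it is possible because $d_J(z)\ge\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We take $T=1$ and choose $B\ge cq$ with a sufficiently large absolute constant $c$. The algorithm distinguishes three cases.

\smallskip
\textbf{1.} Let $J$ be bounded with $m(J)<\infty$. Its endpoints belong to $I$ by Feller's test. Condition~(E) holds for large $N$ with $\sigma=1$, $\rho=m(J)$ and $\pi=m(\,\cdot\cap J)/m(J)$. Let $\varrho$ be half the minimum of $1/m(J)$ and the distance of $y$ from the endpoints of $J$. Compute $\Lambda$ from \eqref{eq:slow}, and then an $N$ for which all assumptions of Proposition~\ref{p:local} hold with $x=y$. That proposition proves the theorem in case~(i).

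\smallskip
\textbf{2.} Let $J=\R$. Put $J_n=(y-2^n,y+2^n)$, $H_n=H_{J_n}$ and $Z_n=Y_{H_n}$ for $n\in\N_0$. We could restart Step~1 at the times $H_n$. The remaining horizon $1-H_n$ may be very short, however, and this could destroy the moments. We avoid the problem by keeping the gamma summand of $H_0$ in reserve.

Let $\Lambda_0$ and $N_0$ be the numbers from Step~1 for $J_0$ and $y$. For $n\ge1$, let $\Lambda_n\ge1$ be the smallest number for which \eqref{eq:slow} shows that all four quarters of $J_n$ are $\Lambda_n$-slow. Put
$$
N_n=N_0+2^{n+1}+m(J_n)+e^{\Lambda_n}.
$$
Then Proposition~\ref{p:exit} applies to $J_n$ and the starting point $Z_{n-1}=y\pm2^{n-1}$.

By \eqref{eq:split} and the strong Markov property, we may assume that $H_0=\Gamma'+V_0$, where $\Gamma'$ has shape $B+2$ and rate $\Lambda_0$ and is independent of $(V_0,Z_0)$, and where, given $(\Gamma',V_0,Z_0)$, the path after $H_0$ has law $P_{Z_0}$. Put $V_n=H_n-\Gamma'$. The algorithm draws $\Gamma'$. By Proposition~\ref{p:exit} it then draws $(V_0,Z_0),(V_1,Z_1),\dots$, each time increment up to $1$, until it finds
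$$
\nu=\min\{n:\Gamma'+V_n>1\}.
$$
This index is almost surely finite. If $\nu=0$, the algorithm draws the output from $P_y(Y_1\in\cdot\mid H_0>1)$ by Proposition~\ref{p:local}.

If $\nu=n\ge1$, it keeps only $n$, $t=1-V_{n-1}\in(0,1]$ and $x=Z_{n-1}$, and draws the output from the conditional law of $Y_1$ given these three values. Let $f$ be the density of $\Gamma'$. Since $\Gamma'$ is independent of $(V_{n-1},Z_{n-1})$ and of the path after $H_{n-1}$,
\begin{equation}\label{eq:last}
P_y(\nu=n,\,Y_1\in dz\mid V_{n-1}=1-t,\,Z_{n-1}=x)=\int_0^tf(u)\,p^{J_n}_{t-u}(x,z)\,du\;m(dz).
\end{equation}
By Lemma~\ref{l:id} and \eqref{eq:dens}, the integral equals
$$
G_{J_n}(x,z)\,\frac{\Lambda_0^{B+1}}{B!}\,t^BF(t,\infty),
$$
where $F$ is formed with $\Lambda=\Lambda_0$ and $k=k_{x,z}+e^{-\Lambda_0\,\cdot}$. This function $k$ is admissible for every $z\in J_n$. We draw $z$ from the normalized restriction of $m$ to $J_n$ and, using Lemma~\ref{l:coin}, accept it with probability $F(t,\infty)G_{J_n}(x,z)/|J_n|$. The total mass in \eqref{eq:last} is at least
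$$
P(\Gamma'\le t)\,P_x(H_{J_n}>1)\ge\frac{(\Lambda_0t)^{B+2}}{(B+2)!}\,e^{-\Lambda_0-\Lambda_n}.
$$
So the probability of acceptance is at least $t^2/\poly(N_n)$. The last stage therefore has cost polynomial in $N_\nu+1/t$. By the definition of $\nu$ we have $t\ge\Gamma'$.

The algorithm is thus exact and terminates. Now assume (G). The intervals used to define $\Lambda_n$ lie in $J_n$, and their lengths are a fixed multiple of $2^n$. So the second part of (G) gives $\ol\Lambda=\sup_n\Lambda_n<\infty$. The first part then shows that $N_n$ grows at most exponentially. By \eqref{eq:survive} and the strong Markov property, $H_{n-1}$ stochastically dominates a sum of $n$ independent exponential times with rate $\ol\Lambda$. Hence
$$
P(\nu\ge n)=P_y(H_{n-1}\le1)\le\ol\Lambda^{\,n}/n!,\qquad n\ge1 .
$$
The $L^q$-norm of the total cost is at most
$$
\sum_{n\ge0}P(\nu\ge n)^{1/q}\poly(N_n)+C\,\big\|(N_\nu+1/\Gamma')^c\big\|_{L^q}.
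$$
The series converges, $N_\nu$ has all moments, and $1/\Gamma'$ has a finite moment of order $B$. This proves the theorem in case~(ii).

\smallskip
\textbf{3.} In all remaining cases, choose bounded open intervals $J_0\subseteq J_1\subseteq\cdots$ that contain $y$, have their endpoints in $I$ and exhaust $J$. An endpoint of $J$ that belongs to $I$ is used for every $J_n$. Any other endpoint of $J$ is approached strictly monotonically. Apply Lemma~\ref{l:boundary} to $J_0,J_1,\dots$ in turn, each time with the current position and the remaining horizon. Stop when the horizon or an endpoint of $J$ is reached. The range of $Y$ over $[0,1]$ is a compact subset of $I$, so this happens after finitely many steps. The output has the right law by the strong Markov property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sde}]
Choose $B$ so large that polynomial cost includes a bound in $L^{2q}$. Let $J$ be a bounded open interval and $x\in J$. On $J$, the function $v$ in \eqref{eq:sm} is bounded by a known constant $v_0$. Evaluating the coefficients at one uniform random point gives a bounded estimator of $v(u)$. Lemma~\ref{l:calc}(c), applied to $v_0\pm v(u)$, gives bounded estimators of $e^{\mp v(u)}$. So (E) holds with the uniform distribution as $\pi$. The densities of $s$ and $m$ have known positive upper and lower bounds on $J$. By \eqref{eq:slow}, the assumptions of Proposition~\ref{p:local} therefore hold with numbers $\varrho,\Lambda,N$ that depend only on $L,B,J$ and $x$. After dividing $m$ by $T$, this proves the last assertion of the theorem.

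For the first assertion, put $\tau_0=0$. As long as $\tau_j<T$, put
$$
\eps_j=\eps\wedge\sqrt{T-\tau_j},\qquad\tau_{j+1}=(\tau_j+\eps_j^2)\wedge\inf\{t\ge\tau_j:|Y_t-Y_{\tau_j}|=\eps_j\}.
$$
These stopping times satisfy \eqref{eq:tube}. Given the past up to $\tau_j$, with $x=Y_{\tau_j}$, the process $\big((Y_{\tau_j+\eps_j^2t}-x)/\eps_j\big)_{t\ge0}$ is a diffusion with the coefficients
$$
\eta(x+\eps_j\,\cdot),\qquad\kappa(x+\eps_j\,\cdot),\qquad\eps_jb(x+\eps_j\,\cdot).
$$
They satisfy \eqref{eq:class} again. Apply Proposition~\ref{p:local} to this process with $J=(-1,1)$ and starting point $0$. We obtain $(\tau_{j+1},Y_{\tau_{j+1}})$ at a cost whose conditional $L^{2q}$-norm is bounded in terms of $L$ and $q$.

Call a step complete if $\tau_{j+1}=\tau_j+\eps_j^2$. By \eqref{eq:survive}, each step is complete with conditional probability at least $e^{-\Lambda}$, where $\Lambda$ depends only on $L$ and $q$. The time $T$ is reached after at most $1+T\eps^{-2}$ complete steps. Hence the number of steps is stochastically dominated by a sum of at most $1+T\eps^{-2}$ geometric random variables with success probability $e^{-\Lambda}$. Now \eqref{eq:nest} gives the bound on the cost.
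\end{proof}

\section{Reflecting boundaries and examples}\label{sec:refl}

Let $Z$ be a general diffusion in natural scale with at least one reflecting boundary point. The reflection may be instantaneous or slow, and the queries now include the mass of the speed measure $m_Z$ at reflecting points. It is shown in \cite[Section~6]{AKU} that $Z$ has the law of $f(Y)$, where $f$ is an explicit folding map and $Y$ has no reflecting boundary. The speed measure of $Y$ is obtained by mirroring $m_Z$ at the reflecting points and doubling the atoms there. If both boundary points are reflecting, it is a periodic measure on $\R$. Each query for this measure that our algorithm makes reduces to a bounded number of queries for $m_Z$.

\begin{corollary}\label{cor:refl}
For every general diffusion $Z$ in natural scale, with any combination of inaccessible, absorbing and reflecting boundary points, $Z_T$ can be drawn exactly at almost surely finite cost. If both boundary points are reflecting, the cost can be made to have a finite $q$-th moment for any given $q$, with no assumption on $m_Z$.
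\end{corollary}

\begin{proof}
Draw $Y_T$ by Theorem~\ref{th:main} and return $f(Y_T)$. A periodic speed measure grows linearly, and the masses of all intervals of a given length are bounded away from zero. So it satisfies (G).
\end{proof}

\begin{ex}[Sticky points]
Let $I=\R$ and $m(dx)=2\,dx+\sum_ic_i\delta_{x_i}(dx)$, where the total weight of the atoms in $(-x,x)$ is finite and grows at most polynomially in $x$. The points $x_i$ may be dense. Condition~(G) holds, so Theorem~\ref{th:main}(ii) applies. By folding, the same is true on $[0,\infty)$ with slow reflection at $0$.
\end{ex}

\begin{ex}[Brownian motion slowed down on the Cantor set]
Let $m(dx)=2\,dx+m_C(dx)$, where $m_C$ is the Cantor distribution. This diffusion is approximated by coin tossing chains in \cite[Section~8]{AKU}. Condition~(G) holds. Hence $Y_T$ can be drawn exactly from a number of evaluations of the Cantor function and its generalized inverse that has a finite moment of any prescribed order.
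\end{ex}

\end{document}
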